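\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Residues and hypergeometric integrals modulo $p$]
{Residues and Hypergeometric Integrals Modulo $p$:\\
Short Proofs of the Slinkin--Varchenko Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{KZ equations, Cartier operator, Hasse--Witt matrix, residues}
\subjclass[2010]{13A35 (33C60, 32G20)}

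\begin{abstract}
Slinkin and Varchenko proved two theorems on polynomial solutions over $\F_p$ of the KZ equations
attached to a cyclic cover of the line. One identifies these solutions with linear functionals on
an eigenspace of regular differentials. The other expands a complex solution, reduced modulo $p$,
in terms of the polynomial solutions and Hasse--Witt matrices. We give short proofs of both.
The first follows from a dimension count for antiderivatives, and the second from iterating one
identity between residues.
\end{abstract}

\maketitle

{\small\tableofcontents\par}

\section{Introduction}

The KZ equations of conformal field theory \cite{KZ} are solved over $\C$ by hypergeometric
integrals \cite{SV1}. Schechtman and Varchenko \cite{SV2} found a version of this construction
over $\F_p$, in which the integrand becomes a polynomial in $x$ and integration becomes
extraction of the coefficient of $x^{lp-1}$. The resulting vectors of polynomials are called
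{\it arithmetic solutions}.

Slinkin and Varchenko \cite{SlV} studied the example associated with the curve $X$ given by
\begin{equation}\label{curve}
y^q=(x-z_1)^{\La_1}\cdots(x-z_n)^{\La_n},
\end{equation}
where $q$ is prime, $0<\La_i<q$, and $\La_1+\dots+\La_n=kq+1<p$. Let $a_1$ be the least positive
inverse of $p$ modulo $q$. Their first main result says that the adjoint of the Cartier map
identifies the arithmetic solutions with the dual of the space of regular differentials
$u(x)\,dx/y^{a_1}$. We prove it in Theorem \ref{thm first}. Once $y^{a_1}$ is divided by a suitable
polynomial, a single formula shows that the Cartier map takes regular values and that its adjoint
has the arithmetic solutions as columns. The rank of this matrix is then found by counting
polynomials with prescribed critical points. The count works for any distinct $z_1,\dots,z_n$.

Their second main result concerns one complex solution for $\La=(1,\dots,1)$, called
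{\it distinguished}. Modulo $p$ its Taylor series is a sum of arithmetic solutions multiplied by
entries of iterated Hasse--Witt matrices, and different summands have no monomial in common.
The proof in \cite{SlV} extends Varchenko's proof for $q=2$ in \cite{V1}. It computes all
coefficients of the Taylor series, of the arithmetic solutions and of the Hasse--Witt matrices,
extends Lucas' theorem to $\binom{-1/q}{m}$, and compares the formulas digit by digit. Our proof,
in Theorem \ref{thm second}, needs neither these formulas nor Lucas' theorem. The distinguished
solution is a residue, and the rule $g(x,\la)^p=g(x^p,\la^p)$ gives a recursion for such residues.
The theorem is obtained by iterating it.

The printed statement of the second result needs a small correction, because it counts monomials
repeatedly. We prove the statement that the argument of \cite{SlV} establishes, and explain the
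difference after Theorem \ref{thm second}. Theorem numbers in \cite{SlV} refer to its arXiv version.

Linear independence of the arithmetic solutions has several earlier proofs. It was obtained over
$\F_p[z_1^p,\dots,z_n^p]$ by listing monomials \cite{V1,SlV}, and over $\F_p(z)$ by computing leading
terms \cite[Section 6]{V2}. Varchenko and Vologodsky \cite[Corollary 1.9]{VV} used de Rham
cohomology to prove it at every point with distinct coordinates, for equal weights and $p\nmid n$.
Our Theorem \ref{thm rank} needs neither restriction. The normalization of $y^{a_1}$ that we use is
standard for cyclic covers, as is the study of the Cartier operator through its kernel;
compare \cite{El}.

The idea behind the recursion is classical: the Cartier operator commutes with residues. The
relation between periods and Hasse--Witt matrices goes back to Manin \cite{Ma}. The closest
statement known to us is the Frobenius equation of Beukers and Vlasenko \cite[Theorem 2.3]{BV} for
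constant terms, a $p$-adic identity proved when the Hasse--Witt matrix is invertible. See also
\cite{AS} for truncated hypergeometric series and \cite[Section 2]{VZ} for products of Hasse--Witt
matrices modulo $p$. Our matrices are rectangular, and we derive the identity directly. What we add
is the observation that it replaces the digit computation of \cite{V1,SlV}.

The plan is as follows. Section \ref{sec KZ} recalls the equations and their solutions, and Section
\ref{sec module} computes the rank. The first result is proved in Section \ref{sec Cartier}.
Section \ref{sec HW} introduces the matrices that appear in the second result. In Section
\ref{sec comp} we prove that result and determine which basic arithmetic solutions can be read off
from it.

\section{KZ equations}\label{sec KZ}

\subsection{The equations and their solutions over $\C$}

Throughout, $p>q$ are primes and $\La=(\La_1,\dots,\La_n)$ is a vector of integers with
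$0<\La_i<q$. We write $|\La|$ for the sum of the coordinates, and similarly for other integer
vectors. The coefficient of $x^i$ in $f$ is denoted by $[x^i]f$.

In coordinates, the KZ system of \cite{SlV} for a column vector $I=(I_1,\dots,I_n)$ depending on
$z=(z_1,\dots,z_n)$ reads
\begin{equation}\label{KZ}
\frac{\partial I_j}{\partial z_i}=\frac{\La_i}{q}\,\frac{I_i-I_j}{z_i-z_j}\quad(i\ne j),
\qquad \sum_{i=1}^n\frac{\partial I_j}{\partial z_i}=0,
\qquad \sum_{j=1}^n\La_jI_j=0.
\end{equation}
Its complex solutions are obtained by integrating the forms
\begin{equation}\label{omega}
\omega_j=\frac{dx}{(x-z_j)\,y},\qquad j=1,\dots,n,
\end{equation}
over cycles on the curve \eqref{curve}.

\subsection{Solutions over $\F_p$}

Let $M=(M_1,\dots,M_n)$ be a vector of positive integers with $qM_i\equiv-\La_i\pmod p$.
Over $\F_p$ put
\[
\Phi_M=\prod_{i=1}^n(x-z_i)^{M_i},\qquad P_j=\frac{\Phi_M}{x-z_j},\qquad
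P(x,z,M)=(P_1,\dots,P_n)=\sum_iP^i(z,M)\,x^i.
\]
The vectors $P^{lp-1}(z,M)$, $l\ge1$, satisfy \eqref{KZ} by \cite[Theorem 1.2]{SV2}. To see this,
apply $[x^{lp-1}]$, which kills derivatives in $x$, to the identities
\[
\frac{\partial P_j}{\partial z_i}=-M_i\,\frac{P_i-P_j}{z_i-z_j}\quad(i\ne j),\qquad
\sum_i\frac{\partial P_j}{\partial z_i}=-\frac{\partial P_j}{\partial x},\qquad
\sum_jM_jP_j=\frac{\partial\Phi_M}{\partial x}.
\]

\section{Module of arithmetic solutions}\label{sec module}

\subsection{Generators}

Let $\bar M$ be the choice of $M$ with $0<\bar M_i<p$ for all $i$, and put
\[
d=\lfloor |\bar M|/p\rfloor .
\]
Since $\deg_xP(x,z,\bar M)=|\bar M|-1$, we have $P^{lp-1}(z,\bar M)=0$ for $l>d$. The {\it module
of arithmetic solutions} $\mc M_\La$ is the span of the vectors $P^{lp-1}(z,\bar M)$ over
$\F_p[z^p]=\F_p[z_1^p,\dots,z_n^p]$.

Any other choice $M=\bar M+pc$ gives the same module, as noted in \cite{SlV}. Indeed,
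\[
\sum_lP^{lp-1}(z,M)\,t^{l-1}=\prod_i(t-z_i^p)^{c_i}\cdot\sum_lP^{lp-1}(z,\bar M)\,t^{l-1},
\]
and multiplication by a monic polynomial preserves the span of the coefficients, by long division.

\subsection{Linear independence}

\begin{thm}\label{thm rank}
Let $z_1,\dots,z_n$ be distinct elements of a field $\K$ of characteristic $p$. Then the vectors
$P^{lp-1}(z,\bar M)\in\K^n$, $l=1,\dots,d$, are linearly independent over $\K$.
\end{thm}

\begin{proof}
Take $M=\bar M$. By uniqueness of partial fractions, $P_1,\dots,P_n$ form a basis of a subspace
$V\subset\K[x]$. We must show that the map $V\to\K^d$, $f\mapsto([x^{lp-1}]f)_{l=1}^d$, has rank
$d$, that is, that its kernel $V_0$ has dimension at most $n-d$.

The kernel consists of the elements of $V$ that have a polynomial antiderivative. Put
\[
U=\{g\in\K[x]\ :\ \deg g\le|\bar M|,\ g'\in V\}.
\]
Differentiation maps $U$ onto $V_0$, and its kernel has basis $1,x^p,\dots,x^{dp}$. Hence
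\[
\dim U=\dim V_0+d+1.
\]

Suppose that $g\in U$ vanishes at $z_1,\dots,z_n$. Since $(x-z_i)^{\bar M_i-1}$ divides $g'$ and
$\bar M_i<p$, the expansion of $g$ in powers of $x-z_i$ shows that $(x-z_i)^{\bar M_i}$ divides
$g$. So $g$ is a constant multiple of $\Phi_{\bar M}$. Therefore $\dim U\le n+1$, and
$\dim V_0\le n-d$.
\end{proof}

Taking $\K=\F_p(z)$, we see that $\mc M_\La$ is free with basis $P^{lp-1}(z,\bar M)$,
$l=1,\dots,d$. For any $\K$ and $z$ as in the theorem, we may thus identify
$\K\otimes_{\F_p[z^p]}\mc M_\La$ with the span of these vectors in $\K^n$.

\section{Cartier map}\label{sec Cartier}

From now on $|\La|=kq+1<p$, where $k\ge1$. For $s\ge0$ define integers $a_s$, $A_s$ by
\begin{equation}\label{aA}
0<a_s<q,\qquad a_sp^s\equiv1\pmod q,\qquad A_s=\frac{a_{s+1}p-a_s}{q}.
\end{equation}
Then $a_0=1$ and $0<A_s<p$.

\subsection{Curve $X$}

Let $z_1,\dots,z_n$ be distinct elements of a perfect field $\K$ of characteristic $p$. The case
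treated in \cite{SlV} is that of independent variables $z_i$, with $\K$ the perfect closure of
$\F_p(z)$. Let $X$ be the smooth projective model of \eqref{curve}. Denote by $\Om^1_{a_1}(X)$ the
space of regular forms $u(x)\,dx/y^{a_1}$ with $u\in\K(x)$.

Write $a_1\La_i=qe_i+r_i$ with $0<r_i<q$, and put
\[
v=y^{a_1}\prod_i(x-z_i)^{-e_i},\qquad\text{so that}\qquad v^q=\prod_i(x-z_i)^{r_i}.
\]

\begin{lem}\label{lem v}
We have $v^p=y\,\Phi_{\bar M}$ and $d=a_1k-|e|$. The forms $x^{l-1}dx/v$, $l=1,\dots,d$, are a
basis of $\Om^1_{a_1}(X)$.
\end{lem}

\begin{proof}
The integer $A_0\La_i-pe_i=(pr_i-\La_i)/q$ lies strictly between $0$ and $p$ and is congruent to
$-\La_i/q$ modulo $p$. So it equals $\bar M_i$. Together with $y^{a_1p}=y\,\Phi_{A_0\La}$, this gives
$v^p=y\,\Phi_{\bar M}$. Summing over $i$ gives
\[
|\bar M|=(a_1k-|e|)\,p+\frac{a_1p-|\La|}{q}.
\]
The last term lies strictly between $0$ and $p$, so $d=a_1k-|e|$.

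The function $x$ on $X$ is totally ramified over $z_1,\dots,z_n,\infty$ and unramified elsewhere.
The form $dx/v$ has order $q-1-r_i\in[0,q)$ over $z_i$, order $0$ at the other finite points, and
order $|r|-q-1=q(d-1)+a_1-1$ at infinity. Hence $u(x)\,dx/v$ is regular exactly when $u$ is a
polynomial of degree less than $d$.
\end{proof}

\subsection{Cartier map and arithmetic solutions}

The Cartier operator $C$ on rational $1$-forms is additive and satisfies
\[
C(f^p\omega)=f\,C(\omega),\qquad C(x^{lp-1}dx)=x^{l-1}dx,\qquad
C(x^idx)=0\quad\text{if } p\nmid i+1;
\]
see, for example, \cite{AH}. Let $W(X)$ be the $\K$-span of the forms \eqref{omega}. Identify
$W(X)^*$ with $\K^n$ by evaluation on $\omega_1,\dots,\omega_n$. The adjoint of $C$ on $W(X)$ sends
a functional $\varphi$ to
\[
C^*\varphi=\big(\varphi(C\omega_1)^p,\dots,\varphi(C\omega_n)^p\big).
\]
It is $p$-linear: it is additive and $C^*(c\varphi)=c^p\,C^*\varphi$ for $c\in\K$.

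\begin{thm}[{cf.\ \cite[Theorems 6.2, 7.1, 7.3, 7.4]{SlV}}]\label{thm first}
The operator $C$ maps $W(X)$ onto $\Om^1_{a_1}(X)$. Its adjoint is a $p$-linear isomorphism
\[
C^*:\ \Om^1_{a_1}(X)^*\ \longrightarrow\ \K\otimes_{\F_p[z^p]}\mc M_\La
\]
of spaces of dimension $a_1k-|e|$. It takes the basis dual to $(x^{l-1}dx/v)$ to the basis
$(P^{lp-1}(z,\bar M))$ of $\mc M_\La$, and it takes the functional $u\,dx/y^{a_1}\mapsto[x^{l-1}]u$
to $P^{lp-1}(z,A_0\La)$.
\end{thm}

\begin{proof}
By Lemma \ref{lem v} we have $\omega_j=P_j(x,z,\bar M)\,dx/v^p$. Hence
\[
C\omega_j=\sum_{l=1}^dP_j^{lp-1}(z,\bar M)^{1/p}\ \frac{x^{l-1}dx}{v}.
\]
This form is regular by Lemma \ref{lem v}, and the matrix of coefficients has rank $d$ by Theorem
\ref{thm rank}. All assertions but the last follow. For the last one, apply $C$ in the same way to
$\omega_j=P_j(x,z,A_0\La)\,dx/y^{a_1p}$.
\end{proof}

\begin{rem}
The last assertion shows that $C^*$ is the map $\iota$ of \cite{SlV}, where the extension of
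scalars from $\F_p[z^p]$ to $\K$ is left implicit. Our $e_i$ is denoted there by $e_i(a_1)$.
\end{rem}

\section{Hasse--Witt matrices for $\La=(1,\dots,1)$}\label{sec HW}

In the rest of the paper $\La=(1,\dots,1)$. Thus $n=kq+1<p$, $\bar M=(A_0,\dots,A_0)$ and $d=a_1k$.

\subsection{Matrices $H_s$}

Let $\la=(\la_3,\dots,\la_n)$ be variables. Put $\la_1=0$, $\la_2=1$ and
$G=\prod_{i=1}^n(x-\la_i)$. In the notation of \cite{SlV}, define elements of $\F_p[\la]$ by
\begin{equation}\label{entries}
K^h_j=\big[x^{(a_1k-h)p+p-1}\big]\,\frac{G^{A_0}}{x-\la_j},\qquad
{}^{a_s}\mc K^h_f=\big[x^{(a_{s+1}k-h)p+p-1}\big]\,x^{a_sk-f}G^{A_s}.
\end{equation}
Lower indices number rows and upper indices number columns, starting from $1$. Let $H_0$ be the
$n\times a_1k$ matrix $(K_j^h)$, with columns $K^h$. For $s\ge1$ let $H_s$ be the
$a_sk\times a_{s+1}k$ matrix $({}^{a_s}\mc K_f^h)$. It is a block of the Hasse--Witt matrix of the
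curve $y^q=G$ in the basis $x^{ak-f}dx/y^a$, because $y^{-a_s}=G^{A_s}y^{-a_{s+1}p}$.

\begin{lem}\label{lem deg}
\leavevmode
\begin{enumerate}
\item[(i)] The coefficients \eqref{entries} vanish for $h\le0$.
\item[(ii)] If a monomial $\la^\ell=\la_3^{\ell_3}\cdots\la_n^{\ell_n}$ occurs in
${}^{a_s}\mc K_f^h$, then all $\ell_i<p$ and
\[
h=1+\lfloor(|\ell|+f-1)/p\rfloor .
\]
The same holds for $K_j^h$ with $f=k+1$.
\end{enumerate}
\end{lem}

\begin{proof}
For $K_j^h$ put $s=0$ and $f=k+1$. Both polynomials in \eqref{entries} have the form
$x^c\prod_{i\ge2}(x-\la_i)^{B_i}$ with $0\le B_i\le A_s<p$, and both have degree $a_{s+1}kp+A_s-f$.
This degree is less than $a_{s+1}kp+p-1$, which proves (i).

A term of the expanded product in which $-\la_i$ is chosen $\ell_i\le B_i$ times, $i=2,\dots,n$,
contributes to \eqref{entries} only if $\ell_2+|\ell|=(h-1)p+A_s-f+1$. Thus
$|\ell|+f-1=(h-1)p+(A_s-\ell_2)$ with $0\le A_s-\ell_2<p$, which proves (ii).
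\end{proof}

\subsection{The columns of $H_0$ as arithmetic solutions}

\begin{lem}\label{lem J}
Put $\la_i=(z_i-z_1)/(z_2-z_1)$. Then the vectors
\[
J^m(z)=(z_2-z_1)^{A_0-k+(m-1)p}\,K^m(\la),\qquad m=1,\dots,a_1k,
\]
form a basis of $\mc M_\La$.
\end{lem}

\begin{proof}
By homogeneity, $J^m=[x^{lp-1}]P(x+z_1,z,\bar M)$ with $l=a_1k+1-m$. The operator
$-\partial_x^{\,p-1}$ sends $\sum_if_ix^i$ to $\sum_lf_{lp-1}x^{(l-1)p}$ and commutes with
translations. Therefore
\[
\sum_{l=1}^dJ^{a_1k+1-l}\,x^{(l-1)p}=\sum_{l=1}^dP^{lp-1}(z,\bar M)\,(x^p+z_1^p)^{l-1}.
\]
This is a unitriangular change of basis over $\F_p[z^p]$.
\end{proof}

\section{Comparison of solutions over $\C$ and $\F_p$}\label{sec comp}

\subsection{The distinguished solution as a residue}

Using binomial series, put
\[
w=x^k(1-x)^{1/q}\prod_{i=3}^n(1-\la_i/x)^{1/q},\qquad\text{so that}\qquad w^q=-G.
\]
The distinguished solution of \cite{SlV} is $(z_2-z_1)^{-k-1/q}L(\la)$, where $\la$ is as in Lemma
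\ref{lem J} and $L=(L_1,\dots,L_n)$ is given near $\la=0$ by
\[
L_j(\la)=\frac1{2\pi\sqrt{-1}}\int_{|x|=1/2}\frac{dx}{(x-\la_j)\,w}.
\]

The coefficients of $(1-t)^{1/q}=1+c_1t+\cdots$ lie in $\Z[1/q]$, since raising to the $q$-th power
gives $qc_j\in\Z[c_1,\dots,c_{j-1}]$. Hence $w$ and all $x-\la_j$ are units of the ring
$\Z[1/q]((x))[[\la]]$. Write $\Res$ for the coefficient of $x^{-1}$ in this ring. The expansions of
$w^{-1}$ and $(x-\la_j)^{-1}$ converge absolutely and uniformly for $|x|=1/2$, $|\la_i|\le1/4$
($i\ge3$). Integrating term by term, we find that the Taylor series of $L_j$ is
\[
L_j=\Res\frac1{(x-\la_j)\,w}\ \in\ \Z[1/q][[\la]].
\]
In particular it can be reduced modulo $p$. {\it From now on all series are reduced modulo $p$.}

\subsection{Recursion}

Define column vectors with entries in $\F_p[[\la]]$ by
\[
\Pi_0=L,\qquad \Pi_s=\big(\Res\,x^{a_sk-f}w^{-a_s}\big)_{f=1}^{a_sk}\quad(s\ge1).
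\]
For $s\ge1$ the $f$-th coordinate of $\Pi_s(0)$ is
\begin{equation}\label{at0}
\Res\,x^{-f}(1-x)^{-a_s/q}=(-1)^{f-1}\binom{-a_s/q}{f-1}=(-1)^{f-1}\binom{A_s}{f-1},
\end{equation}
because $-a_s/q\equiv A_s\pmod p$ and $f<p$. We write $\la^p=(\la_3^p,\dots,\la_n^p)$.

\begin{lem}\label{lem rec}
For every $s\ge0$ we have $\Pi_s(\la)=(-1)^{A_s}H_s(\la)\,\Pi_{s+1}(\la^p)$.
\end{lem}

\begin{proof}
Write $w^{-a_{s+1}}=\sum_{i\in\Z}g_i(\la)\,x^{-i-1}$. The $h$-th coordinate of $\Pi_{s+1}$ is then
$g_{a_{s+1}k-h}$. By \eqref{aA},
\[
w^{-a_s}=(-G)^{A_s}\,(w^{-a_{s+1}})^p=(-G)^{A_s}\sum_ig_i(\la^p)\,x^{-ip-p}.
\]
Multiply by $Q=(x-\la_j)^{-1}$ if $s=0$, and by $Q=x^{a_sk-f}$ if $s\ge1$. Since $QG^{A_s}$ is a
polynomial,
\[
\Res\,Qw^{-a_s}=(-1)^{A_s}\sum_{i\ge0}\big([x^{ip+p-1}]\,QG^{A_s}\big)\,g_i(\la^p).
\]
Put $i=a_{s+1}k-h$. By Lemma \ref{lem deg}(i), only $h=1,\dots,a_{s+1}k$ contribute.
\end{proof}

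\subsection{Decomposition of $L(\la)$}

For $b\ge0$ let $S_b$ be the set of integer vectors $\vec m=(m_0,\dots,m_{b+1})$ with $m_0=k+1$ and
$1\le m_s\le a_sk$ for $s\ge1$. For $\vec m\in S_b$ put, as in \cite{SlV},
\[
N_{\vec m}=(-1)^{(a_{b+1}p^{b+1}-1)/q+m_{b+1}-1}\binom{A_{b+1}}{m_{b+1}-1}
\Big(\prod_{s=1}^b{}^{a_s}\mc K^{m_{s+1}}_{m_s}(\la^{p^s})\Big)\,K^{m_1}(\la).
\]
For $b\ge1$ let $N^\circ_{\vec m}$ be the same product with the constant term removed from the
factor with $s=b$. For $b=0$ let $N^\circ_{\vec m}=N_{\vec m}$.

\begin{thm}[{cf.\ \cite[Theorem 9.8]{SlV}}]\label{thm second}
Modulo $p$, the part of $L$ of degree less than $p^{b+1}$ in each variable equals
$\sum_{\vec m\in S_b}N_{\vec m}$. Furthermore,
\begin{equation}\label{dec}
L=\sum_{b\ge0}\ \sum_{\vec m\in S_b}N^\circ_{\vec m},
\end{equation}
and no monomial occurs in two different summands of \eqref{dec}.
\end{thm}

\begin{proof}
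Iterating Lemma \ref{lem rec}, we get
\[
L(\la)=(-1)^{A_0+\dots+A_b}\,H_0(\la)H_1(\la^p)\cdots H_b(\la^{p^b})\ \Pi_{b+1}(\la^{p^{b+1}}).
\]
By Lemma \ref{lem deg}(ii), the product of matrices has degree less than $p^{b+1}$ in each
variable. So the required part $T_b$ of $L$ is obtained by replacing the last vector with
$\Pi_{b+1}(0)$. Since $p$ is odd, $A_0+\dots+A_b$ has the parity of
$\sum_{s=0}^bA_sp^s=(a_{b+1}p^{b+1}-1)/q$. Multiplying out and using \eqref{at0}, we obtain
$T_b=\sum_{\vec m\in S_b}N_{\vec m}$.

A monomial $\la^\kappa$ of $N_{\vec m}$ has exponent
$\kappa=\ell^{(0)}+p\ell^{(1)}+\dots+p^b\ell^{(b)}$, where $\la^{\ell^{(0)}}$ occurs in $K^{m_1}$
and $\la^{\ell^{(s)}}$ occurs in ${}^{a_s}\mc K_{m_s}^{m_{s+1}}$ for $s\ge1$. By Lemma
\ref{lem deg}(ii), $\ell^{(s)}$ is the vector of $s$-th digits of $\kappa$ in base $p$, and
\begin{equation}\label{carry}
m_{s+1}=1+\lfloor(|\ell^{(s)}|+m_s-1)/p\rfloor,\qquad s=0,\dots,b.
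\end{equation}
For $b\ge1$ the difference $T_b-T_{b-1}$ is the part of $T_b$ with $\ell^{(b)}\ne0$, which is
$\sum_{\vec m\in S_b}N^\circ_{\vec m}$. This proves \eqref{dec}.

Finally, if $\la^\kappa$ occurs in $N^\circ_{\vec m}$, then $b$ is the least nonnegative integer such
that all $\kappa_i<p^{b+1}$, and \eqref{carry} determines $\vec m$ from $\kappa$.
\end{proof}

\begin{rem}
In \cite{SlV} formula \eqref{dec} is printed with $N_{\vec m}$ in place of $N^\circ_{\vec m}$. Read
literally, that sum repeats terms. For $p=5$, $q=3$, $n=4$, for instance,
\[
N_{(2,1)}=-K^1,\qquad N_{(2,1,1)}=-(1+\la_3^5+\la_4^5)\,K^1 .
\]
The proof in \cite{SlV} takes $b$ to be the position of the highest nonzero digit of $\kappa$, and
this amounts to using $N^\circ_{\vec m}$. The numbers \eqref{carry} are the shift coefficients of
\cite{V1,SlV}.
\end{rem}

\begin{rem}
The proof of Theorem \ref{thm second} uses $p>n$ only in the last equality of \eqref{at0}. The
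theorem therefore holds for all $p>q$ if $A_{b+1}$ is replaced with $-a_{b+1}/q$ in the binomial
coefficient.
\end{rem}

\subsection{Reading off arithmetic solutions}

It is observed in \cite{SlV} that the decomposition lets one recover the vectors $K^m$ from $L$.
We conclude by making this precise. There is one exceptional case.

\begin{cor}
Write $L=\sum_\kappa L_\kappa\la^\kappa$, and let $1\le m\le a_1k$. For
$\nu\in\Z_{\ge0}^{n-2}$ consider the sum $\sum_\ell L_{\ell+p\nu}\la^\ell$ over all
$\ell\in\{0,\dots,p-1\}^{n-2}$ with $\lfloor(|\ell|+k)/p\rfloor=m-1$. It equals $c_\nu K^m$ for
some $c_\nu\in\F_p$. All $c_\nu$ vanish if and only if $a_2k=1$ and $m>A_1+1$.
\end{cor}

\begin{proof}
Lemma \ref{lem rec} for $s=0$ and Lemma \ref{lem deg}(ii) give the first claim, with
$\sum_\nu c_\nu\la^\nu$ the $m$-th coordinate of $(-1)^{A_0}\Pi_1$. If $m\le A_1+1$, then
$c_0\ne0$ by \eqref{at0}.

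Let $m>A_1+1$. Then ${}^{a_1}\mc K^1_m=0$ for degree reasons. If $a_2k=1$, this entry is the whole
$m$-th row of $H_1$, so all $c_\nu$ vanish by Lemma \ref{lem rec}. If $a_2k\ge2$, put
$t=p+A_1+1-m$. Then
\[
{}^{a_1}\mc K^2_m=(-1)^t\sum_{\ell_2+\dots+\ell_n=t}\ \prod_{i=2}^n\binom{A_1}{\ell_i}\la_i^{\ell_i}
\ \ne\ 0,
\]
because $0<t<p<a_2kp-a_1k=(n-1)A_1$. By Lemmas \ref{lem rec} and \ref{lem deg}(ii) and formula
\eqref{at0}, each term of this polynomial appears in $\sum_\nu c_\nu\la^\nu$ multiplied by
$\pm A_2\ne0$.
\end{proof}

Thus the whole basis is recovered whenever $a_2k>1$, and in particular whenever $k\ge2$. The
exception does occur. For $p=13$, $q=7$, $n=8$ we have $a_1=6$ and $a_2=A_1=1$, so only $K^1$ and
$K^2$ among $K^1,\dots,K^6$ contribute to \eqref{dec}.

\end{document}
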